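\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{\partial}
\newcommand{\ds}{\,\frac{\mathrm d\sigma}{\sigma}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Parabolic boundary estimates from a quadratic barrier]
{Parabolic boundary estimates in \texorpdfstring{$C^1$}{C1} domains
from a quadratic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the nondegeneracy and regularity estimates of
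Andrade and Torres-Latorre for non-divergence parabolic equations in $C^1$
domains. The lower and the upper boundary estimate both come from comparing
the solution with one quadratic polynomial at dyadic scales. The argument
works in arbitrary open sets with the one-sided $C^1$ condition, and it gives
the modulus of continuity up to the boundary for continuous, rather than
doubly Dini, coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Near a $C^1$ boundary whose modulus $\omega$ is not Dini, solutions to
\[
\p_tu-\L u=f
\]
may vanish faster or slower than linearly. Andrade and Torres-Latorre
\cite{AT26}, extending the elliptic results of \cite{Tor26}, showed that the
deviation is at most a factor $\exp(C\int\omega(\sigma)\,\mathrm d\sigma/\sigma)$.
Their proof uses a regularized distance, a family of special solutions, an
almost positivity lemma, the boundary Harnack inequality, and bounds for the
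Green function.

Here we prove their two main theorems without these tools. Suppose that a
solution lies below $ax_n+bs$ at scale $s$. Comparison with a quadratic
polynomial shows that it lies below $a'x_n+b's/2$ at scale $s/2$, where
\[
a'=a+Kb,\qquad b'=\tfrac12b+\text{errors}.
\]
The quantity $a+2Kb$ therefore changes only through the errors, and the upper
bound follows from a scalar recursion. The lower bound is the same
computation for $-u$, started by one use of the interior Harnack inequality.

\subsection{Main results}

The notation is explained in Section~\ref{sect:previ}. A constant is
\emph{universal} if it depends only on the dimension and the ellipticity
constants. The radius $r_0$ is fixed in \eqref{eq:r0}, in terms of $\omega$
and a universal constant. We begin with the lower bound,
\cite[Theorem 1.1]{AT26}.

\begin{thm}\label{thm:hopf}
Assume the interior $C^1$ condition for $\Omega$ at $0$, with modulus
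$\omega$. If $u\ge0$ solves $\p_tu-\L u=0$ in $\Omega$ and
$0<4\rho<r<r_0$, then
\[
\frac{u(\rho e_n,0)}{\rho}\ge\frac1C\,\frac{u(re_n,-3r^2)}{r}
\exp\left(-C\int_\rho^{2r}\omega\ds\right),
\]
with $C$ universal.
\end{thm}

The upper bound and the modulus of continuity form
\cite[Theorem 1.2]{AT26}.

\begin{thm}\label{thm:upper}
Assume the exterior $C^1$ condition for $\Omega$ at $0$, with modulus
$\omega$. Let $f\in L^{n+1}(\Omega\cap Q_1)$ and
$g\in C^{1,\omega_g}_p(Q_1)$, and let $u\in C(\overline\Omega\cap Q_1)$ solve
\[
\left\{\begin{array}{rclll}
\p_tu-\L u&=&f&\text{in}&\Omega\cap Q_1\\
u&=&g&\text{on}&\p\Omega\cap Q_1.
\end{array}\right.
\]
Extend $u$ by $g$ and $f$ by zero outside $\Omega$, and put
\[
\omega_f(s):=\sup_{X\in\Omega\cap Q_1}s^{-\frac1{n+1}}\|f\|_{L^{n+1}(Q_s(X))},
\qquad h:=\omega_f+\omega_g.
\]

\emph{(i)} For $0<4\rho<r<r_0$, the function
$v:=u-g(0,0)-\nabla_{x'}g(0,0)\cdot x'$ satisfies
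\[
\frac{\|v\|_{L^\infty(Q_\rho)}}{\rho}\le
C\left(\frac{\|v\|_{L^\infty(Q_r)}}{r}+\int_\rho^{2r}h\ds\right)
\exp\left(C\int_\rho^{2r}\omega\ds\right),
\]
with $C$ universal.

\emph{(ii)} Assume also that the coefficients of $\L$ are uniformly
continuous, and that the exterior condition with modulus $\omega$ holds at
every point of $\p\Omega\cap Q_1$. Then
$u\in C_p^{\tilde\omega}(\overline\Omega\cap Q_{1/2})$ for the modulus of
continuity
\[
\tilde\omega(\theta):=C\theta\left(\|u\|_{L^\infty(Q_1)}
+\int_\theta^{2r_0}h\ds\right)\exp\left(C\int_\theta^{2r_0}\omega\ds\right).
\]
More precisely, $|u(X)-u(Y)|\le\tilde\omega(\theta)$ for
$X,Y\in\overline\Omega\cap Q_{1/2}$ with $\|X-Y\|<2\theta\le2r_0$. Here $C$
depends only on $r_0$, the dimension, the ellipticity constants and the
modulus of continuity of the coefficients.
\end{thm}

In \cite{AT26}, $\Omega$ is a parabolic Lipschitz domain, and the
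coefficients in (ii) are doubly Dini. We need neither assumption.

\begin{rem}
Theorem~\ref{thm:upper} makes two conventions of \cite{AT26} explicit.

First, the exterior condition is stated there only at the origin, but the
proof of (ii) uses it along the whole lateral boundary. This is necessary:
otherwise $\Omega$ could have a reentrant corner away from the origin.

Second, the norms in \cite{AT26} are written over full cylinders, and we
give them a meaning by extending $u$ by $g$. If $\p_ng(0,0)=0$, or if the full
gradient of $g$ is subtracted in $v$, then (i) also holds with the norms
restricted to $\Omega$; see Proposition~\ref{prop:growth}. If $g=g(x',t)$ and
$\Omega$ lies above a graph with values in $(-1,1)$, the extension does not
change $\|u\|_{L^\infty(Q_1)}$.
\end{rem}

\subsection{Background}

In $C^{1,\mathrm{Dini}}$ domains, the parabolic Hopf-Oleinik lemma and the
boundary Lipschitz estimate are due to Kamynin and Khimchenko
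\cite{KK73,KK74}. Later proofs and extensions include
\cite{Lie85,Naz12,DLL25} and \cite[Section 9]{Tor24}; see \cite{AN22} for
the history.

Replacing the boundary by a hyperplane at each dyadic scale is an idea that
goes back to Ladyzhenskaya and Ural'tseva \cite{LU88}. For elliptic equations
under a Dini condition, Safonov \cite{Saf08} combined it with the boundary
Harnack inequality, and Huang, Li and Wang \cite{HLW14} obtained the
Lipschitz bound from an auxiliary function and an iteration; see also
\cite{LW06}. The closest argument to ours is that of Lian and Zhang
\cite{LZ18}, who derive both the Lipschitz bound and the Hopf lemma by
propagating one-sided inequalities of the form $u\le a_kx_n+b_ks_k$. Each of
their steps solves a Dirichlet problem for a Pucci operator in a half-ball
and applies Krylov's boundary $C^{1,\alpha}$ estimate to the solution. Their
lower bound starts from the Hopf lemma for flat boundaries.

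We keep these one-sided inequalities, but we replace the auxiliary solution
by a polynomial, whose expansion at the origin can simply be read off. Thus
no Dirichlet problem is solved in the proofs of Theorems~\ref{thm:hopf}
and~\ref{thm:upper}(i), and no boundary estimate is quoted, even for a flat
boundary. Quadratic barriers of this type are classical; see the proof of
\cite[Theorem 9.31]{GT01}, or \cite[Lemma 3.1]{DL26} for a recent instance.
What we add is that such a barrier alone drives the iteration, and that a
linear combination of $a_k$ and $b_k$ then obeys a recursion which needs no
Dini condition.

Part (ii) of Theorem~\ref{thm:upper} uses two more standard ideas: a barrier
that carries an estimate forward in time, as in \cite{Gil76}, and
Caffarelli's approximation by affine functions \cite{Caf89}. The latter was
used for related endpoint estimates in \cite{Tei14,DKM14,dST17}.

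\subsection{Plan of the paper}

Section~\ref{sect:previ} fixes the setting, and Section~\ref{sect:aux} states
the classical results that we quote. Section~\ref{sect:barrier} contains the
barrier lemma, from which the main theorems are deduced in
Section~\ref{sect:C1}. The interior estimate needed for
Theorem~\ref{thm:upper}(ii) is proved in Appendix~\ref{sect:app}.

\section{Preliminaries}\label{sect:previ}

\subsection{Setting}

Points are written $X=(x,t)$ and $Z=(z,\tau)$, with $x=(x',x_n)\in\R^n$. We
measure distances with $\|X\|:=(|x|^2+|t|)^{1/2}$, and we use the backward
neighbourhoods
\begin{align*}
Q_s(Z)&:=\{|x'-z'|<s,\ |x_n-z_n|<s,\ \tau-s^2<t\le\tau\},\\
P_s(Z)&:=\{\|X-Z\|<s,\ t\le\tau\}.
\end{align*}
The centre is omitted when $Z=0$. Note that $P_s\subset Q_s\subset P_{2s}$,
and that $P_s$ is invariant under spatial rotations.

Open sets and boundaries are taken relative to $\{t\le0\}$, or to
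$\{t\le\tau\}$ when we work inside $P_s(Z)$. In particular, the boundary of a
cylinder is its parabolic boundary. Throughout, $\Omega$ is an open set with
$0\in\p\Omega$. If it is the region above a graph, $\p\Omega\cap Q_1$ is its
lateral boundary.

The operator is
\[
\L u=\operatorname{Tr}\big(A(x,t)D^2u\big),\qquad \lambda I\le A\le\Lambda I,
\]
with $A$ symmetric and measurable, and $0<\lambda\le\Lambda$. Solutions and
subsolutions are continuous, and are understood in the $L^{n+1}$-viscosity
sense of \cite{CKS00}, whose test functions belong to
$W^{2,1}_{n+1,\mathrm{loc}}$. Hence a function in this space can be
subtracted from a subsolution, with the corresponding change of the
right-hand side.

A \emph{modulus of continuity} is a continuous, strictly increasing function
on an interval $[0,\eta_0)$ that vanishes at $0$. We take the same $\eta_0$
for $\omega$ and $\omega_g$, and we write
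\[
\Phi(X):=\big(|x'|+|t|^{1/2}\big)\,\omega\big(|x'|+|t|^{1/2}\big).
\]

\begin{defn}
Let $Z\in\p\Omega$. The \emph{interior $C^1$ condition} with modulus $\omega$
holds at $Z$ if, in suitably rotated spatial coordinates with $Z$ as the
origin,
\[
Q_{\eta_0}\cap\{x_n>\Phi\}\subset\Omega.
\]
The \emph{exterior $C^1$ condition} holds at $Z$ if, in such coordinates,
\[
Q_{\eta_0}\cap\Omega\subset\{x_n\ge-\Phi\}.
\]
\end{defn}

The main theorems are stated in the coordinates attached to $Z=0$. The only
property of $g\in C^{1,\omega_g}_p(Q_1)$ that we use is the following: with
$\ell_Z(x):=g(Z)+\nabla_xg(Z)\cdot(x-z)$,
\begin{equation}\label{eq:g}
|g-\ell_Z|\le s\,\omega_g(s)\quad\text{in }Q_s(Z),
\quad\text{whenever }Q_s(Z)\subset Q_1.
\end{equation}
Since $\|f\|_{L^{n+1}(Q_s(Z))}$ is continuous in $Z$, we also have
\begin{equation}\label{eq:f}
\|f\|_{L^{n+1}(P_s(Z))}\le s^{\frac1{n+1}}\omega_f(s)
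\quad\text{for all }Z\in\overline\Omega\cap Q_1.
\end{equation}

Finally, we set $K:=(1+2n\Lambda)/(2\lambda)\ge1$, and we fix $r_0>0$ with
\begin{equation}\label{eq:r0}
r_0\le\tfrac1{16},\qquad 3r_0<\eta_0,\qquad 96K\omega(3r_0)\le1.
\end{equation}

\section{Auxiliary results}\label{sect:aux}

The first lemma turns dyadic sums into integrals. It does not require
$\omega_f$ to be monotone.

\begin{lem}\label{lem:moduli}
Each of the functions $\phi=\omega,\omega_f,\omega_g,h$ satisfies
\begin{equation}\label{eq:dyadic}
\phi(s)\le2\int_s^{2s}\phi\ds\qquad\text{for }0<s\le r_0.
\end{equation}
Moreover, for any $C>0$, the function $\tilde\omega$ of
Theorem~\ref{thm:upper} is a modulus of continuity near $0$.
\end{lem}

\begin{proof}
The functions $\omega$, $\omega_g$ and $s^{1/(n+1)}\omega_f(s)$ are
nondecreasing, so $\phi(\sigma)\ge(s/\sigma)^{1/2}\phi(s)$ for $\sigma\ge s$.
Integrating gives \eqref{eq:dyadic}, and also
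$h(\theta)\le\frac23\int_\theta^{16\theta}h\ds$. Hence, for almost every
small $\theta$,
\[
\theta\,(\log\tilde\omega)'(\theta)\ge1-\tfrac23-C\omega(\theta)\ge\tfrac16.
\]
So $\tilde\omega$ is strictly increasing near $0$ and tends to $0$ there.
\end{proof}

We quote three classical theorems. The first is the
Alexandrov-Bakelman-Pucci-Krylov-Tso maximum principle \cite{Kry76,Tso85};
for viscosity solutions, see \cite[Section 2]{CKS00}.

\begin{thm}\label{thm:ABP}
Let $D\subset P_s(Z)$ be open, and let $\p_tw-\L w\le f$ in $D$. If
$\limsup w\le\gamma$ at every point of $\p D$, then
\[
w\le\gamma+C_0\,s^{\frac n{n+1}}\|f\|_{L^{n+1}(D)}\quad\text{in }D,
\]
where $C_0\ge1$ is universal.
\end{thm}

This is usually stated in a cylinder. To get the form above, apply it to
$(w-\gamma)^+$, extended by zero to $B_s(z)\times(\tau-s^2,\tau]$. This
function is continuous and is a subsolution with right-hand side
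$|f|\chi_D$, because a test function that touches it from above at one of its
zeros also touches the solution $0$ from above.

The second is the Krylov-Safonov interior Harnack inequality \cite{KS80}, in
its usual chained form; for viscosity solutions, see \cite{Wan92} and
\cite[Section 5]{CKS00}.

\begin{thm}\label{thm:Harnack}
Let $G\subset\R^n$ be bounded, open and connected, and let $G'\subset G$ be
compact. If $u\ge0$ solves $\p_tu-\L u=0$ in $G\times(-4,0]$, then
\[
\sup_{G'\times\{-3\}}u\le C\inf_{G'\times[-1,0]}u,
\qquad C=C(n,\lambda,\Lambda,G,G').
\]
\end{thm}

The third is the $W^{2,1}_p$ theory for continuous coefficients, with
$p=2(n+2)$, followed by the Sobolev embedding
\cite[Chapter IV]{LSU68}, \cite[Chapter VII]{Lie96}. It is used only for
Theorem~\ref{thm:upper}(ii).

\begin{thm}\label{thm:W2p}
Let $s\le1$, let $A$ be uniformly continuous in
$U_s:=B_{s/2}\times(-s^2/4,0]$, and let $\varphi\in C(\p U_s)$. There are
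$w\in C(\overline{U_s})\cap W^{2,1}_{n+1,\mathrm{loc}}(U_s)$, with
$\p_tw-\L w=0$ a.e.\ and $w=\varphi$ on $\p U_s$, and an affine function
$q(x)$, such that
\[
s|\nabla q|\le C_1\sup|\varphi|,\qquad
|w-q|\le C_1\big(\|X\|/s\big)^{3/2}\sup|\varphi|\quad\text{in }P_{s/4}.
\]
The constant $C_1\ge1$ depends only on $n,\lambda,\Lambda$ and the modulus of
continuity of $A$.
\end{thm}

From it we derive, in Appendix~\ref{sect:app}, the following interior
estimate. It takes the place of the Green function argument of \cite{AT26}.

\begin{thm}\label{thm:interior}
Let $A$ be uniformly continuous, and let $u$ be a bounded solution to
$\p_tu-\L u=f$ in $P_d(X)\subset\Omega\cap Q_1$. For $0<s\le d\le r_0$,
\[
\osc_{P_s(X)}u\le Cs\left(\frac1d\osc_{P_d(X)}u
+\int_s^{2d}\omega_f\ds\right),
\]
where $C$ depends only on $C_0$ and $C_1$.
\end{thm}

\section{The barrier}\label{sect:barrier}

The next lemma passes from scale $s$ to scale $s/2$. The slope $a$ may have
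either sign.

\begin{lem}\label{lem:step}
Let $a\in\R$ and $b,\gamma,\delta\ge0$. Let
$D\subset P_s\cap\{x_n\ge-\delta s\}$ be open, and suppose that
\[
\left\{\begin{array}{rclll}
\p_tw-\L w&\le&f&\text{in}&D\\
w-ax_n&\le&bs&\text{in}&D\\
\limsup\,(w-ax_n)&\le&\gamma s&\text{on}&\p D\cap P_s.
\end{array}\right.
\]
Then $w\le(a+Kb)x_n+b's/2$ in $D\cap P_{s/2}$, where
\[
b':=\frac b2+4K\delta b+2\gamma+2C_0s^{-\frac1{n+1}}\|f\|_{L^{n+1}(D)}.
\]
\end{lem}

\begin{proof}
Consider the polynomial
\[
\psi:=|x|^2-t+Kx_n(s-x_n)+2K\delta s^2.
\]
It is a supersolution, since
\[
\p_t\psi-\L\psi=-1-2\operatorname{Tr}A+2KA_{nn}\ge-1-2n\Lambda+2K\lambda=0.
\]
In $\overline D$ we have $x_n(s-x_n)\ge-2\delta s^2$, and so
$\psi\ge\|X\|^2$. Thus the subsolution $w-ax_n-b\psi/s$ has upper limit at
most $0$ on $\p D\cap\{\|X\|=s\}$, and at most $\gamma s$ on the rest of
$\p D$. By Theorem~\ref{thm:ABP},
\[
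w\le ax_n+\frac bs\,\psi+\gamma s+C_0s^{\frac n{n+1}}\|f\|_{L^{n+1}(D)}
\quad\text{in }D.
\]
To conclude, note that $\psi\le s^2/4+Ksx_n+2K\delta s^2$ in $P_{s/2}$.
\end{proof}

\section{Nondegeneracy and regularity in
\texorpdfstring{$C^1$}{C1} domains}\label{sect:C1}

Given $r\le r_0$, we write $s_k:=2^{-k-1}r$ and $\delta_k:=2\omega(2s_k)$ for
$k\ge0$. By the definition of $\Phi$ and by \eqref{eq:r0},
\begin{equation}\label{eq:flat}
\Phi\le\delta_ks_k\quad\text{in }P_{s_k},\qquad 32K\delta_k\le1,
\end{equation}
and by \eqref{eq:dyadic},
\begin{equation}\label{eq:sums}
\sum_{j<k}\delta_j\le4\int_{s_k}^{2r}\omega\ds,\qquad
\sum_{j<k}h(s_j)\le2\int_{s_k}^{2r}h\ds.
\end{equation}

We start with the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Let $D_k:=\Omega\cap P_{s_k}\cap\{x_n>0\}$. We construct $a_k,b_k\ge0$ such
that
\begin{equation}\label{eq:lower}
u\ge a_kx_n-b_ks_k\quad\text{in }D_k,\qquad E_k:=a_k-4Kb_k\ge0.
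\end{equation}

Take $G=B_1'\times(\frac1{32K},2)$ and
$G'=\overline{B'_{1/2}}\times[\frac1{16K},1]$, where $B'$ denotes balls of
$\R^{n-1}$. In the cylinder $rG\times(-4r^2,0]$ we have
$\Phi\le3r\omega(3r)\le r/(32K)<x_n$, so this cylinder is contained in
$\Omega$. After rescaling, Theorem~\ref{thm:Harnack} gives
\[
m:=\inf\Big\{u(X):X\in P_{s_0},\ x_n\ge\frac{s_0}{8K}\Big\}
\ge\frac1C\,u(re_n,-3r^2).
\]
Put $a_0:=m/s_0$ and $b_0:=a_0/(8K)$. In $P_{s_0}$, the function
$a_0x_n-b_0s_0$ is at most $m$, and it is negative where $x_n<s_0/(8K)$.
Since $u\ge0$, \eqref{eq:lower} holds for $k=0$, with $E_0=m/r$.

Assume \eqref{eq:lower} for some $k$. A point of $\p D_k\cap P_{s_k}$ lies
either on $\{x_n=0\}$ or outside $\Omega$, so it has $x_n\le\delta_ks_k$ by
\eqref{eq:flat}. As $u\ge0$, we get
$\limsup\,(a_kx_n-u)\le a_k\delta_ks_k$ there. Lemma~\ref{lem:step}, with
$w=-u$, $a=-a_k$, $b=b_k$, $\gamma=a_k\delta_k$ and $\delta=0$, gives the
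first inequality of \eqref{eq:lower} for
\[
a_{k+1}:=a_k-Kb_k,\qquad b_{k+1}:=\tfrac12b_k+2\delta_ka_k.
\]
Because $32K\delta_k\le1$,
\[
E_{k+1}=(1-8K\delta_k)E_k+(1-32K\delta_k)Kb_k\ge e^{-16K\delta_k}E_k\ge0.
\]
In particular $a_{k+1}\ge0$, and the induction is complete.

Now choose $k$ with $s_{k+1}\le\rho<s_k$. Then $(\rho e_n,0)\in D_k$, and
\eqref{eq:lower} and \eqref{eq:sums} yield
\[
\frac{u(\rho e_n,0)}\rho\ge a_k-2b_k\ge E_k
\ge\frac mr\exp\left(-64K\int_\rho^{2r}\omega\ds\right).\qedhere
\]
\end{proof}

The same lemma gives the upper bound. We state it at an arbitrary boundary
point, for use in both parts of Theorem~\ref{thm:upper}.

\begin{prop}\label{prop:growth}
In the setting of Theorem~\ref{thm:upper}, suppose that the exterior
condition holds at $Z\in\p\Omega\cap Q_{3/4}$, and let $w:=u-\ell_Z$. For
$0<2s\le r\le r_0$,
\[
\frac1s\sup_{P_s(Z)}|w|\le C\left(\frac1r\sup_{\Omega\cap P_{r/2}(Z)}|w|
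+\int_s^{2r}h\ds\right)\exp\left(C\int_s^{2r}\omega\ds\right),
\]
with $C$ universal.
\end{prop}

\begin{proof}
We use the coordinates of the exterior condition at $Z$. This does not affect
the ellipticity constants, the sets $P_\sigma$, or the bounds \eqref{eq:g}
and \eqref{eq:f} on these sets. In $P_s\setminus\Omega$ we have
$|w|\le s\omega_g(s)$, so the estimate there follows from \eqref{eq:dyadic}.
By symmetry, it remains to bound $w$ from above in $\Omega\cap P_s$.

Let $D_k:=\Omega\cap P_{s_k}$. We construct $a_k,b_k\ge0$ such that
\begin{equation}\label{eq:upper}
w\le a_kx_n+b_ks_k\quad\text{in }D_k,
\end{equation}
starting from $a_0:=0$ and $b_0:=s_0^{-1}\sup_{D_0}|w|$. By \eqref{eq:flat},
$x_n\ge-\delta_ks_k$ in $\overline{D_k}$. Together with \eqref{eq:g}, this
gives
\[
w-a_kx_n\le\big(\omega_g(s_k)+a_k\delta_k\big)s_k
\quad\text{on }\p D_k\cap P_{s_k}.
\]
By Lemma~\ref{lem:step} and \eqref{eq:f}, the inequality \eqref{eq:upper}
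passes from $k$ to $k+1$ with
\[
a_{k+1}:=a_k+Kb_k,\qquad
b_{k+1}:=\tfrac12b_k+2\delta_k(a_k+2Kb_k)+2C_0h(s_k).
\]
Hence $E_k:=a_k+2Kb_k$ satisfies
\[
E_{k+1}=(1+4K\delta_k)E_k+4KC_0h(s_k),
\]
and therefore
\[
E_k\le\Big(2Kb_0+4KC_0\sum_{j<k}h(s_j)\Big)
\exp\Big(4K\sum_{j<k}\delta_j\Big).
\]
Choose $k$ with $s_{k+1}<s\le s_k$. Then $w\le(a_k+b_k)s_k\le2sE_k$ in
$\Omega\cap P_s$, and \eqref{eq:sums} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\,(i)]
We have $v=w+\nu x_n$, with $w=u-\ell_0$ and $\nu=\p_ng(0,0)$. The point
$(-re_n/2,0)$ lies in $Q_r\setminus\Omega$. Evaluating $v$ there and using
\eqref{eq:g} and \eqref{eq:dyadic},
\[
|\nu|\le\frac2r\|v\|_{L^\infty(Q_r)}+4\int_r^{2r}h\ds.
\]
So the term $\nu x_n$ can be absorbed in the right-hand side of (i). The
claim now follows from Proposition~\ref{prop:growth} with $Z=0$ and
$s=2\rho$, since $Q_\rho\subset P_{2\rho}$ and $P_{r/2}\subset Q_r$.
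\end{proof}

It remains to combine the boundary and the interior estimates.

\begin{proof}[Proof of Theorem~\ref{thm:upper}\,(ii)]
By Lemma~\ref{lem:moduli}, $\tilde\omega$ is a modulus of continuity. Let
$M:=\|u\|_{L^\infty(Q_1)}$, let $C'$ be the constant of
Proposition~\ref{prop:growth}, and put
\[
N(s):=\left(M+\int_s^{2r_0}h\ds\right)
\exp\left(C'\int_s^{2r_0}\omega\ds\right),\qquad0<s\le2r_0.
\]
Then $N$ is nonincreasing, $N\ge M$, and $h(s)\le2N(s)$ for $s\le r_0$. It
suffices to show that $|u(X)-u(Y)|\le CsN(s)$ when
$X,Y\in\overline\Omega\cap Q_{1/2}$ and $\|X-Y\|<s\le2r_0$. As $C$ may depend
on $r_0$, every bound of this form is trivial for $s\ge r_0/2$. We write
\[
\B_s(Z):=\{X\in\overline\Omega:\|X-Z\|<s\}.
\]
Unlike $P_s(Z)$, this set may contain points later than $Z$.

\smallskip
\emph{Step 1. For $Z\in\p\Omega\cap Q_{3/4}$ and $s\le r_0/2$,}
\begin{equation}\label{eq:past}
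|u-u(Z)|\le CsN(s)\quad\text{in }P_s(Z).
\end{equation}
In the coordinates of the exterior condition at $Z$, the ball
$B_{r_0/4}(-r_0e_n/2)\times\{0\}$ lies in $P_{r_0}\setminus\Omega$. There
$u=g$, so $|\ell_Z|\le M+r_0\omega_g(r_0)$ by \eqref{eq:g}. It follows that
\[
|\nabla\ell_Z|\le\frac{4M}{r_0}+4\omega_g(r_0)
\le C\left(M+\int_{r_0}^{2r_0}h\ds\right).
\]
Now \eqref{eq:past} follows from Proposition~\ref{prop:growth} with $r=r_0$.

\smallskip
\emph{Step 2. For $Z\in\p\Omega\cap Q_{5/8}$ and $s\le2r_0$,}
\begin{equation}\label{eq:twosided}
m(s):=\sup_{\B_s(Z)}|u-u(Z)|\le CsN(s).
\end{equation}
Let $s\le r_0/2$ and $D:=\B_s(Z)\cap\Omega\cap\{t>\tau\}$. If
$X\in\B_s(Z)\setminus D$, then either $X\in P_s(Z)$, or $X\in\p\Omega$ and
$Z\in P_s(X)$. In both cases $|u(X)-u(Z)|\le CsN(s)$, by Step~1.

In $D$ we use the supersolution
\[
\phi:=\frac{|x-z|^2+K_1(t-\tau)}{s^2},\qquad K_1:=1+2n\Lambda.
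\]
On $\p D\cap\{\|X-Z\|=s\}$ we have $\phi\ge1$, and the rest of $\p D$ lies in
$\B_s(Z)\setminus D$. Also, $D\subset P_{2s}(X^*)$, where $X^*$ is a point of
$\overline D$ with the largest time. Theorem~\ref{thm:ABP} applied to
$\pm(u-u(Z))-m(s)\phi$, together with \eqref{eq:f} and
$\omega_f(2s)\le2N(s)$, gives
\[
|u-u(Z)|\le m(s)\phi+CsN(s)\quad\text{in }D.
\]
For $\kappa:=1/(2K_1)$ we have $\phi\le K_1\kappa^2=\kappa/2$ in
$D\cap\B_{\kappa s}(Z)$. Therefore
\[
\frac{m(\kappa s)}{\kappa s}\le\frac12\,\frac{m(s)}s+CN(s).
\]
Since $N$ is nonincreasing, induction gives $m(s)/s\le4M/r_0+2CN(s)$ at the
scales $s=\kappa^jr_0/2$, $j\ge0$. The monotonicity of $m$ and $N$ then gives
\eqref{eq:twosided} at all scales.

\smallskip
\emph{Step 3. Conclusion.} Let $X,Y\in\overline\Omega\cap Q_{1/2}$ with
$\|X-Y\|<s\le r_0$, labelled so that $Y\in P_s(X)$. Put
$d:=\min\{r_0,\operatorname{dist}(X,\p\Omega)\}$, the distance being measured
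with $\|\cdot\|$. For every $\sigma>0$ with $d\le\sigma\le r_0$,
\begin{equation}\label{eq:osc}
\osc_{\B_\sigma(X)}u\le C\sigma N(\sigma).
\end{equation}
Indeed, this is trivial if $d=r_0$. Otherwise
$\B_\sigma(X)\subset\B_{2\sigma}(Z)$ for a nearest boundary point $Z$, which
lies in $Q_{5/8}$, and Step~2 applies.

If $s\ge d$, take $\sigma=s$ in \eqref{eq:osc}. If $s<d$, then
$P_d(X)\subset\Omega$, and Theorem~\ref{thm:interior} and \eqref{eq:osc} with
$\sigma=d$ give
\[
|u(X)-u(Y)|\le Cs\left(N(d)+\int_s^{2d}\omega_f\ds\right)\le CsN(s).\qedhere
\]
\end{proof}

\begin{rem}
The proofs of Theorems~\ref{thm:hopf} and~\ref{thm:upper}(i) use only that
$\omega$ is nondecreasing and satisfies \eqref{eq:r0}. A small constant
$\omega\equiv\varepsilon$ is therefore allowed, and gives the rates
$\rho^{1\pm C\varepsilon}$ in flat Lipschitz domains.
\end{rem}

\appendix
\section{Proof of Theorem \ref{thm:interior}}\label{sect:app}

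Translate $X$ to the origin. Let $\kappa:=(2C_1)^{-2}\le1/4$ and
$d_k:=\kappa^kd$. We construct affine functions $L_k(x)$ and numbers
$b_k\ge0$ with
\[
|u-L_k|\le b_kd_k\quad\text{in }P_{d_k},
\]
starting from $L_0:=u(0)$ and $b_0:=d^{-1}\osc_{P_d}u$.

Given $L_k$, note that $\overline{U_{d_k}}\subset P_{d_k}$, and let $w$ and
$q$ be provided by Theorem~\ref{thm:W2p} in $U_{d_k}$, for $\varphi=u-L_k$.
Then $|\nabla q|\le C_1b_k$, and in $P_{d_{k+1}}$,
\[
|w-q|\le C_1\kappa^{3/2}b_kd_k=\tfrac12b_kd_{k+1}.
\]
The function $u-L_k-w$ solves the equation with right-hand side $f$ in
$U_{d_k}$ and vanishes on $\p U_{d_k}$. By Theorem~\ref{thm:ABP} and
\eqref{eq:f}, its absolute value is at most $C_0d_k\omega_f(d_k)$. We may
therefore take
\[
L_{k+1}:=L_k+q,\qquad b_{k+1}:=\tfrac12b_k+C_0\kappa^{-1}\omega_f(d_k).
\]
The numbers $E_k:=|\nabla L_k|+2C_1b_k$ then satisfy
$E_{k+1}\le E_k+C\omega_f(d_k)$.

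Finally, choose $k$ with $d_{k+1}<s\le d_k$. By \eqref{eq:dyadic},
\[
\osc_{P_s}u\le2d_k\big(|\nabla L_k|+b_k\big)\le\frac{2s}{\kappa}E_k
\le Cs\left(b_0+\int_s^{2d}\omega_f\ds\right),
\]
which is the desired estimate.\qed

\begin{thebibliography}{DKM14}

\bibitem[AT26]{AT26} P. D. S. Andrade, C. Torres-Latorre,
\textit{Boundary estimates for parabolic non-divergence equations in $C^1$
domains}, arXiv:2604.04819 (2026).

\bibitem[AN22]{AN22} D. Apushkinskaya, A. Nazarov,
\textit{The normal derivative lemma and surrounding issues},
Russian Math. Surveys \textbf{77} (2022), 189--249.

\bibitem[Caf89]{Caf89} L. Caffarelli,
\textit{Interior a priori estimates for solutions of fully non-linear
equations}, Ann. of Math. \textbf{130} (1989), 189--213.

\bibitem[CKS00]{CKS00} M. Crandall, M. Kocan, A. \'Swi\k{e}ch,
\textit{$L^p$-theory for fully nonlinear uniformly parabolic equations},
Comm. Partial Differential Equations \textbf{25} (2000), 1997--2053.

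\bibitem[dST17]{dST17} J. V. da Silva, E. Teixeira,
\textit{Sharp regularity estimates for second order fully nonlinear parabolic
equations}, Math. Ann. \textbf{369} (2017), 1623--1648.

\bibitem[DKM14]{DKM14} P. Daskalopoulos, T. Kuusi, G. Mingione,
\textit{Borderline estimates for fully nonlinear elliptic equations},
Comm. Partial Differential Equations \textbf{39} (2014), 574--590.

\bibitem[DL26]{DL26} J. Dong, X. Li,
\textit{Boundary regularity for fully nonlinear singular elliptic equations},
arXiv:2609.34238 (2026).

\bibitem[DLL25]{DLL25} J. Dong, X. Li, Y. Lian,
\textit{Boundary regularity for fully nonlinear parabolic equations on
$C^{1,\mathrm{Dini}}$ domains}, preprint (2025).

\bibitem[GT01]{GT01} D. Gilbarg, N. Trudinger,
\textit{Elliptic Partial Differential Equations of Second Order},
Springer (2001).

\bibitem[Gil76]{Gil76} B. Gilding,
\textit{H\"older continuity of solutions of parabolic equations},
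J. London Math. Soc. (2) \textbf{13} (1976), 103--106.

\bibitem[HLW14]{HLW14} Y. Huang, D. Li, L. Wang,
\textit{Boundary behavior of solutions of elliptic equations in nondivergence
form}, Manuscripta Math. \textbf{143} (2014), 525--541.

\bibitem[KK73]{KK73} L. Kamynin, B. Khimchenko,
\textit{On Giraud's theorem for a second-order parabolic equation},
Sib. Math. J. \textbf{14} (1973), 59--66.

\bibitem[KK74]{KK74} L. Kamynin, B. Khimchenko,
\textit{On the maximum principle and Lipschitz boundary estimates for the
solution of a second-order parabolic equation},
Sib. Math. J. \textbf{15} (1974), 242--260.

\bibitem[Kry76]{Kry76} N. Krylov,
\textit{Sequences of convex functions and estimates of the maximum of the
solution of a parabolic equation}, Sib. Math. J. \textbf{17} (1976),
226--236.

\bibitem[KS80]{KS80} N. Krylov, M. Safonov,
\textit{A certain property of solutions of parabolic equations with
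measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980),
161--175.

\bibitem[LSU68]{LSU68} O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva,
\textit{Linear and Quasi-linear Equations of Parabolic Type},
Amer. Math. Soc. (1968).

\bibitem[LU88]{LU88} O. Ladyzhenskaya, N. Ural'tseva,
\textit{Estimates on the boundary of the domain of first derivatives of
functions satisfying an elliptic or a parabolic inequality},
Tr. Mat. Inst. Steklova \textbf{179} (1988), 102--125.

\bibitem[LW06]{LW06} D. Li, L. Wang,
\textit{Boundary differentiability of solutions of elliptic equations on
convex domains}, Manuscripta Math. \textbf{121} (2006), 137--156.

\bibitem[LZ18]{LZ18} Y. Lian, K. Zhang,
\textit{Boundary Lipschitz regularity and the Hopf lemma for fully nonlinear
elliptic equations}, arXiv:1812.11357 (2018).

\bibitem[Lie85]{Lie85} G. Lieberman,
\textit{Regularized distance and its applications},
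Pacific J. Math. \textbf{117} (1985), 329--352.

\bibitem[Lie96]{Lie96} G. Lieberman,
\textit{Second Order Parabolic Differential Equations},
World Scientific (1996).

\bibitem[Naz12]{Naz12} A. Nazarov,
\textit{A centennial of the Zaremba-Hopf-Oleinik lemma},
SIAM J. Math. Anal. \textbf{44} (2012), 437--453.

\bibitem[Saf08]{Saf08} M. Safonov,
\textit{Boundary estimates for positive solutions to second order elliptic
equations}, arXiv:0810.0522 (2008).

\bibitem[Tei14]{Tei14} E. Teixeira,
\textit{Universal moduli of continuity for solutions to fully nonlinear
elliptic equations}, Arch. Rational Mech. Anal. \textbf{211} (2014),
911--927.

\bibitem[Tor24]{Tor24} C. Torres-Latorre,
\textit{Parabolic boundary Harnack inequalities with right-hand side},
Arch. Rational Mech. Anal. \textbf{248} (2024), 73.

\bibitem[Tor26]{Tor26} C. Torres-Latorre,
\textit{Boundary estimates for non-divergence equations in $C^1$ domains},
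Calc. Var. Partial Differential Equations \textbf{65} (2026), 11.

\bibitem[Tso85]{Tso85} K. Tso,
\textit{On an Aleksandrov-Bakel'man type maximum principle for second-order
parabolic equations}, Comm. Partial Differential Equations \textbf{10}
(1985), 543--553.

\bibitem[Wan92]{Wan92} L. Wang,
\textit{On the regularity theory of fully nonlinear parabolic equations: I},
Comm. Pure Appl. Math. \textbf{45} (1992), 27--76.

\end{thebibliography}
\end{document}
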